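# The Lasting Relevance of Diluted Particles

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how rare the heavy particles produced during inflation can be while remaining detectable, in the Poisson model of periodic production used in searches for high-order non-Gaussianity. The scaling is set by one number $\lambda$, which at high frequency is the rate at which a particle emits inflaton quanta divided by the dilution rate $3H$. With $N_m$ three-dimensional modes, the smallest detectable abundance is of order $N_m^{-1/2}$ for $\lambda<1$, $(N_m\ln N_m)^{-1/2}$ for $\lambda=1$, and $N_m^{-\lambda/(1+\lambda)}$ for $\lambda>1$. We prove that no test does better, overlapping profiles included, and give tests that attain these rates. For $\lambda>1$, correlators of bounded order fall short of this reach by a power of $N_m$, while the Fisher forecast that sums all of them overstates it by a power.

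## 1 Introduction

Silverstein's essay [1] argues that cosmological data can reach physics far above the Hubble scale, and supports this with two estimates. One is that $N_m$ measurements constrain a parameter to about $N_m^{-1/2}$. The other concerns a heavy field whose mass oscillates as the inflaton rolls [2]. The squared signal/noise of the resulting $N$-point function has the schematic form $(g^2\frac f\mu\sqrt{\omega/H})^N/N!$, so it can grow with $N$ for a while. Neither estimate says what the best possible search would achieve. In this note we answer that question, and find that both estimates change once particles from all production times are included.

### 1.1 Emission versus dilution

Particles from an early burst are diluted as $e^{-3Ht}$. However, each one keeps radiating, so its imprint covers more and more scales. The question is which effect wins.

Let a source have mass $M(\phi)$, smooth and nonconstant with period $2\pi f$. Write $\omega=\dot\phi/f$ and $\alpha=\omega/H$, and let $q_j$ be the Fourier coefficients of $M'(\phi)$. Define

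$$\lambda=\frac1{6\pi}\sum_{j\ge1}|q_j|^2\,\frac{1+j^2\alpha^2}{j\alpha}\,\tanh\frac{\pi j\alpha}{2}. \tag{1.1}$$

In flat space a point source of strength $q(t)$ radiates power $\dot q^2/4\pi$, so it emits quanta at the rate $\Gamma_{\rm em}=\sum_{j\ge1}|q_j|^2j\omega/2\pi$. For $\alpha\gg1$, therefore, $\lambda\simeq\Gamma_{\rm em}/3H$. For the mass $M^2=\mu^2+2g^2f^2\cos(\phi/f)$ of [2], weak modulation gives $\lambda\simeq(g^2f/\mu)^2\alpha/24\pi$. A coupling $2|q_1|=1$ at $\alpha=100$ already has $\lambda>1$.

Let $\epsilon\le1$ be the number of sources created per Hubble volume in each burst, and set

$$\mathcal I(\epsilon)=\begin{cases}\epsilon^2,&\lambda<1,\\ \epsilon^2\ln(e/\epsilon),&\lambda=1,\\ \epsilon^{1+1/\lambda},&\lambda>1.\end{cases}\tag{1.2}$$

We compare the hypothesis of abundance $\epsilon$ with that of no sources, in the model defined in §2.1. Our main result has two parts.

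**(A)** *For every test, the detection probability exceeds the false alarm probability by at most $K\sqrt{N_m\mathcal I(\epsilon)}$.*

**(B)** *If $N_m\mathcal I(\epsilon)\to\infty$, the tests of §4 have both error probabilities tending to zero.*

Throughout, $N_m$ is large, $K$ and $c$ denote positive constants independent of $N_m$, $\epsilon$ and $N$, and $\asymp$ means equality up to such constants. The detection threshold is thus

$$\epsilon_*\asymp\begin{cases}N_m^{-1/2},&\lambda<1,\\ (N_m\ln N_m)^{-1/2},&\lambda=1,\\ N_m^{-\lambda/(1+\lambda)},&\lambda>1.\end{cases}\tag{1.3}$$

We will also show that summing over production times removes the factorial from the signal/noise. There is a constant $N_0$ such that

$$(S/N)_N^2\asymp N_m\,\epsilon^2\,\lambda^N,\qquad N_0\le N\le\ln N_m . \tag{1.4}$$

### 1.2 Earlier searches and related statistics

The model and the growth of the signal/noise with $N$ come from [2], which raised the problem of the optimal search. The closest work is that of Münchmeyer and Smith [3]. They resummed all the $N$-point estimators, identified the result with a profile finder, and applied it to WMAP. Their estimator is optimal to first order in $\epsilon$. They noted that it is not the likelihood when profiles overlap, and that its nominal errors become unphysically small at large coupling. They did not derive a detection threshold.

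Limitations of the signal/noise formula are also discussed in [4]. Its scaling at fixed $N$ is studied in [5], and its sum over $N$ for resonant inflation in [6]. For a single burst, hotspot searches [7,8] have recently been compared with the power spectrum [9], the former winning when particles are rare. The exponent in (1.3) is different in origin, since it comes from the competition among many bursts.

Several of our tools are borrowed. Detection thresholds and truncated second moments are standard for sparse mixtures of independent variables [10], where heavy-tailed likelihood ratios are known to produce unusual asymptotics [11]. Scans with a scale-dependent penalty go back to [12]. The value $\lambda=1$ is the critical point $\gamma^2=2d$ of Gaussian multiplicative chaos [13], with $\gamma^2=6\lambda$ and $d=3$, and our cut on large fluctuations is similar in spirit to those used there. What we add is the identification of this structure in particle production, and matching bounds for the full Poisson mixture.

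### 1.3 Scope

We work with the factorized correlators of [2,3], which describe independent sources at rest. This approximation omits recoil, the separation of the two members of a pair, and contact and interference terms. A pair treated as one source has twice the particle mass, and hence four times its $\lambda$. We have not shown that (1.3) survives the omitted effects.

As in [3], $\epsilon$ is varied at fixed profile. The data are modes of the three-dimensional primordial field, with no CMB projection. We do not compute the constants, so (1.3) is a scaling law and not a numerical forecast.

## 2 Case study: periodic production of heavy particles

### 2.1 The sources and the data

Sources are created at the minima of $M$, once per period, at conformal times $-R_n$ with $R_n=R_0e^{2\pi n/\alpha}$. A source at rest has action $-\int M(\phi)\,dt$. At conformal time $-s$ it couples linearly to $\delta\phi$ with strength

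$$q(s/R_n)=\sum_{j\ne0}q_j\,(s/R_n)^{ij\alpha},\qquad q(1)=0 .$$

The late-time retarded Green's function is $H^2k^{-3}(\sin ks-ks\cos ks)$, and the scale factor is $1/Hs$. A source at the origin therefore leaves the profile [2,3]

$$\delta\phi_{\mathbf k}=-\frac H{k^3}h(kR_n),\qquad h(x)=\int_0^x\frac{dt}t\,q(t/x)\,(\sin t-t\cos t). \tag{2.1}$$

In position space this is $-\frac H{4\pi}\int_r^{R_n}q(s/R_n)\,ds/s$ for $r<R_n$, and zero outside. It is bounded because $q$ has zero mean.

We use a periodic box of volume $V$ and keep the generations $n\ge0$ with $R_n^3\le V$. The smallest size $R_0$ is any fixed length, possibly far below the resolution, and we set $R_0=1$. Define $v_n=\ln R_n^3$, so that generation $n$ has comoving density $\epsilon e^{-v_n}$. Labeling a source by $a=(\mathbf x_a,n_a)$, the set $\Pi$ of sources is a Poisson process with intensity $\epsilon\int_a$, where

$$\int_a\equiv\sum_ne^{-v_n}\int d^3x_a .$$

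We will use two standard properties of such a process [14]. The first is

$$\Big\langle \exp\sum_{a\in\Pi}X_a\Big\rangle=\exp\Big[\epsilon\int_a(e^{X_a}-1)\Big]. \tag{2.2}$$

The second is that, given a source at $a$, the remaining sources are again distributed as $\Pi$.

The data are the modes $0<k\le k_{\max}$ of the sum of these profiles and the Gaussian vacuum fluctuations, which have power $H^2/2k^3$. We hold $k_{\max}$ fixed, so $N_m\asymp V$. In the proofs we replace the sharp cutoff by a Gaussian power $H^2/(2k^3W(k))$, where $0\le W\le1$ is smooth, equals one near $k=0$, and has compact support. A sharp cutoff lies between two such windows, and one can always add noise to data. So (A) and (B) for smooth windows imply them for a sharp one. Equation (1.4) refers to a smooth window.

Dividing each mode by its Gaussian standard deviation turns the data into a real vector

$$Y=\xi+u_\Pi,\qquad u_\Pi=\sum_{a\in\Pi}u_a,$$

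where $\xi$ is standard Gaussian. Everything depends on the overlaps

$$C_{ab}=u_a\cdot u_b=\frac1V\sum_{\mathbf k\ne0}\frac{2W(k)}{k^3}\,h(kR_a)\,h(kR_b)\,e^{i\mathbf k\cdot(\mathbf x_a-\mathbf x_b)} . \tag{2.3}$$

We write $\langle\cdot\rangle_0$ for averages without sources and $\langle\cdot\rangle_\epsilon$ for averages with them.

### 2.2 The overlaps are logarithmic

At small argument $h(x)=O(x^3)$. At large argument we apply

$$\int_0^xt^{i\beta-1}(\sin t-t\cos t)\,dt=(1+i\beta)\int_0^xt^{i\beta-1}\sin t\,dt-x^{i\beta}\sin x$$

to each harmonic. The last terms cancel in the sum because $q(1)=0$. The remaining integral tends to $I_\beta=i\Gamma(i\beta)\sinh(\pi\beta/2)$, with error at most $(2+|\beta|)/x$. Hence

$$h(x)=h_\infty(x)+O(1/x),\qquad h_\infty(x)=\sum_{j\ne0}q_j(1+ij\alpha)I_{j\alpha}\,x^{-ij\alpha}.$$

The function $h_\infty$ is smooth and satisfies $h_\infty(kR_n)=h_\infty(k)$. Since $|I_\beta|^2=\frac\pi{2\beta}\tanh\frac{\pi\beta}2$, the average of $h_\infty^2$ over a period in $\ln k$ is $6\pi^2\lambda$.

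For two labels at distance $r$ in the periodic box, put $R=\min(R_a,R_b)$ and

$$w_{ab}=\ln\frac{R^3}{\max(1,r^3)} .$$

We call them *near* if $w_{ab}\ge0$, and *far* otherwise. We claim that there is a constant $\tau_0$ with

$$\big|C_{ab}-2\lambda\max(w_{ab},0)\big|\le2\lambda\tau_0-1 . \tag{2.4}$$

To prove this, note that the two limits of $h$ give

$$W(k)h(kR_a)h(kR_b)=h_\infty(k)^2\,[W(k)-W(kR)]+O\big(\min\{(kR)^3,(kR)^{-1}\}\big).$$

There are at most $KVQ^3$ nonzero modes with $k\le Q$. Summing over dyadic shells, the error term contributes $O(1)$ to (2.3).

Next write $W(k)-W(kR)$ as the sum of $W(kR_j)-W(kR_{j+1})$ over $R_j<R$. The $j$-th term contributes the periodization of $B(\mathbf x/R_j)$, where $B$ is the inverse Fourier transform of $2k^{-3}h_\infty^2[W(k)-W(kR_1)]$. This function is smooth and decays faster than any power. Folding the $k$ integral onto one period gives $B(0)=6\lambda\ln R_1=2\lambda v_1$.

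Terms with $R_j\ge r$ equal $2\lambda v_1+O(r/R_j)$, terms with $R_j<r$ are $O(R_j/r)$, and the periodic images add $O(R_j/V^{1/3})$. All these errors are geometric series in $j$, which proves (2.4).

We also need three integrals at fixed generations:

$$\int d^3x_b\,C_{ab}=0,\qquad\int d^3x_b\,C_{ab}^2\le KR^3,\qquad\int d^3x_b\,|C_{ab}|\le K(R_aR_b)^{3/2}. \tag{2.5}$$

The first holds because the zero mode is absent. The second follows from Parseval's identity and $|h(x)|\le K\min(1,x^3)$.

For the third, it suffices to bound the infinite-volume kernel whose periodization is $C_{ab}$. That kernel is a convolution of the two profiles with the transform of $k^3W(k)$, which is $O((1+r)^{-6})$. For $r>4\max(R_a,R_b)$ it is therefore $O(R_a^3R_b^3/r^6)$, with integral $O(R^3)$. Inside that radius we use Cauchy–Schwarz and the Parseval bound, which also holds in infinite volume.

Summing (2.5) over generations gives

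$$\int_bC_{ab}^2\le K(1+v_a),\qquad\int_b|C_{ab}|\le Ke^{v_a/2},\qquad\int_a\int_b\big(C_{ab}^2+|C_{ab}|\big)\le KV. \tag{2.6}$$

Finally we count near labels. The condition $w_{ab}\ge w\ge0$ requires $v_a,v_b\ge w$ and confines $\mathbf x_b$ to a volume $KR^3e^{-w}$. Thus for $w\le v_a$,

$$\int_{b:\,w_{ab}\ge w}1\le K(1+v_a-w)\,e^{-w}. \tag{2.7}$$

Summing over unit intervals of $w$ in the first case, and over $a$ in the second, this implies

$$\int_{b\ {\rm near}\ a}e^{2w_{ab}}\le Ke^{v_a},\qquad\iint_{w_{ab}\ge w}1\le KVe^{-2w}. \tag{2.8}$$

Conversely, labels in the same generation $n$ with $r\le1$ have $w_{ab}=v_n$ and total measure $\asymp Ve^{-2v_n}$. We call these the diagonal pairs.

### 2.3 What the N-point functions see

The $N$-th cumulant of $u_\Pi$ is $\epsilon\int_au_a^{\otimes N}$. The signal/noise used in [1] is its squared norm divided by $N!$:

$$(S/N)_N^2=\frac{\epsilon^2}{N!}\int_a\int_bC_{ab}^N .$$

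For one fixed generation $C_{ab}$ is bounded, so this falls off as $K^N/N!$, which is the behavior described in [1].

With all generations included, (2.4) and (2.8) bound the near pairs by

$$K\epsilon^2V\int_0^\infty dw\,e^{-2w}\,\frac{(2\lambda w+K)^N}{N!}\le K'\epsilon^2V\lambda^N .$$

The diagonal pairs give at least $c\,\epsilon^2V\int_0^{\ln V-K}dw\,e^{-2w}(2\lambda w)^N/N!$. This is at least $c'\epsilon^2V\lambda^N$ for $N\le\ln N_m$, because the range then contains most of this Gamma distribution. Far pairs, and all pairs with $C_{ab}<0$, have $|C_{ab}|\le K$. By (2.6) they contribute at most $\epsilon^2VK^N/N!$ in magnitude, which is negligible for $N\ge N_0$. This proves (1.4).

The same counting evaluates, for $0\le T\le\ln V$,

$$F(T)\equiv\iint_{v_a,v_b\le T}\big(e^{C_{ab}}-1\big)\asymp V\int_0^{T+1}dw\,e^{2(\lambda-1)w}. \tag{2.9}$$

Indeed, by (2.5) we may replace the integrand by the nonnegative $e^C-1-C$. The upper bound follows from (2.6) and (2.8). The lower bound follows from the diagonal pairs at large $v_n$, together with generation zero. The latter contributes at least $cV$ by Parseval, since $h$ is analytic and not identically zero.

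For $\lambda>1$ there are two lessons to draw by comparison with (1.3).

- **Summing all orders overstates the reach.** The total is $\sum_N(S/N)_N^2=\epsilon^2F(\ln V)\asymp\epsilon^2N_m^{2\lambda-1}$, so the Fisher error is $N_m^{1/2-\lambda}$. This is smaller than $\epsilon_*$ by a power of $N_m$ for every $\lambda>1$. For $\lambda>3/2$ it is an abundance at which the box is almost certainly empty.

- **Any bounded order understates it.** Let $P(Y)$ be a polynomial of fixed degree $D$. Expanding in Hermite polynomials and using Cauchy–Schwarz, as in [15], gives
$$\frac{(\langle P\rangle_\epsilon-\langle P\rangle_0)^2}{{\rm Var}_0P}\le\sum_{N=1}^D\frac{\|\langle u_\Pi^{\otimes N}\rangle\|^2}{N!}.$$
Each moment is a sum of products of cumulants, each of norm at most $K_D\,\epsilon\sqrt V$. The right side therefore vanishes when $\epsilon^2N_m\to0$. Such statistics have vanishing signal/noise throughout the detectable window $\epsilon_*\ll\epsilon\ll N_m^{-1/2}$.

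## 3 The limits of any search

We now prove (A). We may assume that $V\mathcal I$ is small, since otherwise there is nothing to prove. Set

$$\ell=\ln(1/\epsilon),\qquad\tau_a=v_a+\tau_0 .$$

The probability that any source has $\tau_a>\ell/\max(1,\lambda)$ is at most $KV\epsilon\,e^{-\ell/\max(1,\lambda)}\le KV\mathcal I$. We discard those generations at this cost. In this section, $\Pi$ and $\int_a$ run over the remaining ones.

### 3.1 Removing rare configurations

The exact likelihood ratio, with all overlaps included, is

$$\mathcal L(Y)=\langle\mathcal L_\Pi(Y)\rangle_\Pi,\qquad\mathcal L_\Pi(Y)=e^{u_\Pi\cdot Y-|u_\Pi|^2/2}.$$

For any test, the detection probability minus the false alarm probability is at most $\langle\max(1-\mathcal L,0)\rangle_0$. The variance of $\mathcal L$ is dominated by configurations that almost never occur, so we remove them first.

Suppose we have weights $0\le\Theta_\Pi(\xi)\le1$ and a kernel $D_{ab}$ with the following properties.

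1. The weights remove little: $\langle\Theta_\Pi(\xi)\rangle_{\Pi,\xi}\ge1-KV\mathcal I$.
2. For any two configurations, $e^{u_\Pi\cdot u_{\Pi'}}\langle\Theta_\Pi(\xi+u_{\Pi'})\rangle_\xi\le\exp\sum_{a\in\Pi,\,b\in\Pi'}D_{ab}$.
3. The quantity $U_\Pi=\epsilon\int_b\big(e^{\sum_{a\in\Pi}D_{ab}}-1\big)$ is nonnegative.
4. The quantity $j_b=\epsilon\int_a(e^{D_{ab}}-1)$ satisfies $0\le j_b\le K$ and $\epsilon\int_bj_b\le KV\mathcal I$.

Then (A) follows. By (2.2) and property 4,

$$\langle U\rangle=\epsilon\int_b(e^{j_b}-1)\le KV\mathcal I .$$

Define the truncated ratio

$$\tilde{\mathcal L}(Y)=\big\langle\mathbf 1_{U_\Pi\le1}\,\Theta_\Pi(Y-u_\Pi)\,\mathcal L_\Pi(Y)\big\rangle_\Pi\le\mathcal L(Y).$$

Properties 1 and 3 and Markov's inequality give $\langle\tilde{\mathcal L}\rangle_0\ge1-KV\mathcal I$.

In $\langle\tilde{\mathcal L}\mathcal L\rangle_0$, the Gaussian integral at fixed $\Pi,\Pi'$ is the left side of property 2. Averaging over $\Pi'$ with (2.2) gives

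$$\langle\tilde{\mathcal L}^2\rangle_0\le\langle\tilde{\mathcal L}\mathcal L\rangle_0\le\langle\mathbf 1_{U\le1}\,e^U\rangle\le1+2\langle U\rangle .$$

Hence $\langle(\tilde{\mathcal L}-1)^2\rangle_0\le KV\mathcal I$. Since $\max(1-\mathcal L,0)\le|1-\tilde{\mathcal L}|$, this proves (A). It remains to construct $\Theta$ and $D$.

### 3.2 Slow emission: λ ≤ 1

Take $\Theta=1$ and $D=C$. Properties 1 and 2 are immediate. Property 3 and $j_b\ge0$ follow from $e^x-1\ge x$ and the first relation in (2.5). Equations (2.4), (2.6) and (2.8) give

$$j_b\le K\epsilon\Big(\int_aC_{ab}^2+\int_{a\ {\rm near}\ b}e^{2w_{ab}}\Big)\le K\epsilon e^{v_b}\le K .$$

Finally, $\epsilon\int_bj_b\le\epsilon^2F(\min(\ell,\ln V))\le KV\mathcal I$ by (2.9).

### 3.3 Fast emission: λ > 1

Now we must also remove unusually large vacuum fluctuations at the positions of the sources. Put

$$\kappa=1+1/\lambda,\qquad\theta=1-1/\lambda,$$

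so that $\mathcal I=\epsilon^\kappa$ and $\kappa+\theta=2$. Let $p_\tau$ be the centered Gaussian density of variance $2\lambda\tau$, and define $\rho_m(\tau)=p_\tau(m-(1+\lambda)\tau)$. Completing squares gives

$$\begin{aligned}p_\tau(m+(1+\lambda)\tau)&=e^{-\kappa m}\rho_m(\tau),\\ p_\tau(m+(1-\lambda)\tau)&=e^{\tau-m/\lambda}\rho_m(\tau),\\ p_\tau(m+(1-3\lambda)\tau)&=e^{\theta(m-2\lambda\tau)}\rho_m(\tau).\end{aligned}\tag{3.1}$$

As a function of $\tau$, $\rho_m$ is unimodal, is bounded for $\tau\ge\tau_0$, and has integral at most $1/(1+\lambda)$. Thus

$$\sum_n\rho_m(\tau_n)\le K\qquad\text{for all real }m. \tag{3.2}$$

**The weights.** If $\sum_{a\ne a'\in\Pi}|C_{aa'}|>1$, set $\Theta_\Pi=0$. By (2.6) this has probability at most $KV\epsilon^2$.

Otherwise, (2.4) shows that the matrix $2\lambda\tau_a\delta_{aa'}-C_{aa'}$ on $\Pi$ is diagonally dominant, and hence positive semidefinite. Let $\xi'_a$ be auxiliary Gaussian variables with this covariance, independent of $\xi$. The sums $u_a\cdot\xi+\xi'_a$ are then exactly independent, with densities $p_{\tau_a}$. Define

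$$\Theta_\Pi(\xi)={\rm Prob}_{\xi'}\big(u_a\cdot\xi+\xi'_a\le y_a\ \text{ for all }a\in\Pi\big),\qquad y_a=\ell+(1-\lambda)\tau_a .$$

Because $\tau_a\le\ell/\lambda$, we have $y_a\ge\ell/\lambda$. The Gaussian tail beyond $y_a$ is then at most $(2\lambda\tau_a/y_a)\,p_{\tau_a}(y_a)\le2\lambda\,p_{\tau_a}(y_a)$. By the second line of (3.1), the expected number of sources that violate the cut is at most

$$KV\epsilon\,e^{-\ell/\lambda}\sum_n\rho_\ell(\tau_n)\le KV\epsilon^\kappa .$$

This proves property 1.

**The kernel.** When $\Theta_\Pi$ is not identically zero, independence makes the left side of property 2 equal to $\prod_{a\in\Pi}A_a(S_a)$, where

$$S_a=\sum_{b\in\Pi'}C_{ab},\qquad A_a(S)=e^S\int_{-\infty}^{y_a-S}p_{\tau_a}(x)\,dx .$$

The function $\ln A_a$ is concave with slope at most one, and $\frac12\le A_a(0)\le1$. Let $\bar A_a(S)$ be the maximum of $A_a$ on $[0,S]$. Then $\ln[\bar A_a(S)/A_a(0)]$ is concave, nondecreasing and zero at the origin, so it is subadditive. Also $A_a(S)\le1$ for $S\le0$. Properties 2 and 3 therefore hold with

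$$D_{ab}=\ln\frac{\bar A_a(|C_{ab}|)}{A_a(0)},\qquad0\le D_{ab}\le|C_{ab}| .$$

**The remaining integrals.** For far pairs, $e^{D_{ab}}-1\le K|C_{ab}|$. By (2.6) they contribute at most $K\epsilon e^{v_b/2}\le K$ to $j_b$, and at most $KV\epsilon^2$ to $\epsilon\int_bj_b$.

For near pairs, write $S=2\lambda(\tau_a-d)$. The third line of (3.1) gives the exact formula

$$A_a(S)=e^{\theta\ell+S/\lambda}\int_0^\infty dx\,e^{-\theta x}\,\rho_{\ell+2\lambda d-x}(\tau_a). \tag{3.3}$$

The integral is at most one, so $\bar A_a(S)\le e^{\theta\ell+S/\lambda}$. With (2.4) and (2.8), the near contribution to $j_b$ is at most

$$K\epsilon^{1-\theta}\int_{a\ {\rm near}\ b}e^{2w_{ab}}\le K\epsilon^{1/\lambda}e^{v_b}\le K .$$

For the double integral we keep the Gaussian factor in (3.3). Since $A_a$ depends only on the generation, we write it as $A_n$. Equation (3.2) gives

$$\sum_ne^{-2\tau_n}A_n\big(2\lambda(\tau_n-d)\big)\le K\epsilon^{-\theta}e^{-2d}. \tag{3.4}$$

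The slope bound on $\ln A_n$ implies, for integer $d$,

$$\bar A_n\big(2\lambda(\tau_n-d)\big)\le e^{2\lambda}\sum_{d'\ge d}A_n\big(2\lambda(\tau_n-d')\big).$$

So (3.4) also holds for $\bar A_n$.

Now group the near pairs by $d=\lfloor v_a-w_{ab}\rfloor\ge0$. In each group $|C_{ab}|\le2\lambda(\tau_a-d)$, and by (2.7) the measure of $b$ at fixed $a$ is at most $K(1+d)e^{d-v_a}$. Therefore

$$\epsilon^2\iint_{\rm near}e^{D_{ab}}\le KV\epsilon^{2-\theta}\sum_{d\ge0}(1+d)e^{-d}\le KV\epsilon^\kappa .$$

This establishes property 4 and completes the proof of (A).

## 4 Can the limit be reached?

Two statistics suffice for (B). Both are built from the matched-filter outputs $\psi_a=u_a\cdot Y$.

### 4.1 Averaging over young sources

Restrict the resummed estimator of [3] to the youngest generations:

$$\mathcal E_T=\int_{a:\,v_a\le T}(\mathcal L_a-1),\qquad\mathcal L_a=e^{\psi_a-C_{aa}/2}.$$

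Without sources it has mean zero and variance $F(T)$. With sources, (2.2) gives

$$\Lambda_a\equiv\langle\mathcal L_a\rangle_\epsilon=\exp\Big[\epsilon\int_b(e^{C_{ab}}-1)\Big],\qquad{\rm Cov}_\epsilon(\mathcal L_a,\mathcal L_{a'})=\Lambda_a\Lambda_{a'}\big(e^{C_{aa'}+\epsilon G_{aa'}}-1\big),$$

where $G_{aa'}=\int_b(e^{C_{ab}}-1)(e^{C_{a'b}}-1)$. Each generation of $b$ contributes nonnegatively to $\ln\Lambda_a$, so $\langle\mathcal E_T\rangle_\epsilon\ge\epsilon F(T)$.

Assume $\epsilon(1+T)e^{4\lambda T}\le1$. For $v_a\le T$ we have $|e^{C_{ab}}-1|\le Ke^{2\lambda T}|C_{ab}|$ and $e^{C_{ab}}-1-C_{ab}\le Ke^{2\lambda T}C_{ab}^2$. Then (2.5) and (2.6) show that $\Lambda_a$ and $\epsilon|G_{aa'}|$ are bounded, and that

$$\iint|G_{aa'}|\le Ke^{4\lambda T}\int_b\Big(\int_a|C_{ab}|\Big)^2\le Ke^{4\lambda T}\,V\ln V .$$

Split $e^{C+\epsilon G}-1=(e^C-1)+e^C(e^{\epsilon G}-1)$. The first term has a nonnegative spatial integral for each pair of generations, and $\Lambda_a$ depends only on the generation. Hence

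$${\rm Var}_\epsilon\,\mathcal E_T\le K\big[F(T)+\epsilon\,e^{6\lambda T}V\ln V\big].$$

We declare a detection when $\mathcal E_T>\epsilon F(T)/2$. By Chebyshev's inequality, both error probabilities vanish if

$$\frac{\epsilon^2F(T)^2}{F(T)+\epsilon\,e^{6\lambda T}V\ln V}\to\infty .$$

With $T=0$ this holds whenever $V\epsilon^2\to\infty$. That proves (B) for $\lambda<1$, and for every $\lambda$ when $\epsilon>V^{-1/3}$.

For $\lambda=1$ and $\epsilon\le V^{-1/3}$, take $T=\frac1{20}\ln V$. Then $F(T)\asymp V\ln V$ and $\epsilon e^{6T}\to0$, so the ratio is of order $\epsilon^2V\ln V$. This diverges when $V\mathcal I\to\infty$, since in that case $\ln(1/\epsilon)\le\ln V$.

### 4.2 Scanning for old sources

There remains the case $\lambda>1$ with $\epsilon\le V^{-1/3}$. Take a periodic grid with spacing of order one and at most one. Choose it fine enough that grid sums of the band-limited function $C_{ab}^2$ reproduce its integral. Define

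$$Z=\max_{\mathbf x_a\in{\rm grid},\ n_a}\big[\psi_a-(1+\lambda)v_a\big]. \tag{4.1}$$

The penalty $\lambda v_a$ is half the variance of $\psi_a$, up to a constant, and the penalty $v_a$ accounts for dilution. We declare a detection when

$$Z>z\equiv\kappa^{-1}\ln V+z_0 .$$

**False alarms.** Put $m=z-(1+\lambda)\tau_0>0$. Without sources, $\psi_a$ is centered with variance at most $2\lambda\tau_a$. The Gaussian tail bound, the first line of (3.1), and (3.2) give

$${\rm Prob}_0(Z>z)\le KV\sum_np_{\tau_n}\big(m+(1+\lambda)\tau_n\big)\le KVe^{-\kappa z}=Ke^{-\kappa z_0}. \tag{4.2}$$

**Detections.** Fix $z_0$ and a large number $J$, and suppose $V\epsilon^\kappa\ge J$. Select sources at random to reduce the abundance to $\epsilon_1=(J/V)^{1/\kappa}$. Let $\Pi_1$ be the selected sources with

$$\Big|v_a-\frac z{1+\lambda}\Big|\le\sqrt z .$$

These generations fit in the box, because $z/(1+\lambda)\le\frac14\ln V+O(1)$.

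For $a\in\Pi_1$, let $\hat a$ be the nearest grid label of the same generation. Call $a$ *bright* if

$$u_{\hat a}\cdot\xi>z+(1-\lambda)v_a+2\lambda\tau_0 .$$

By (2.4), $C_{\hat aa}\ge2\lambda(v_a-\tau_0)+1$. A bright source therefore forces $Z>z$, unless the other sources shift $\psi_{\hat a}$ by more than one.

In the chosen range of $v_a$, the brightness threshold and the variance of $u_{\hat a}\cdot\xi$ are both of order $z$. Shifting either by $O(1)$ changes the Gaussian tail by a bounded factor. The probability of being bright is thus

$$\asymp p_{v_a}\big(z+(1-\lambda)v_a\big)=e^{v_a-z/\lambda}\rho_z(v_a).$$

The range contains of order $\sqrt z$ generations, each with $\rho_z\asymp z^{-1/2}$. So the mean number of bright sources is

$$\nu\asymp\epsilon_1Ve^{-z/\lambda}=J^{1/\kappa}e^{-z_0/\lambda}.$$

Given $\Pi_1$, write the correlation matrix of the variables $u_{\hat a}\cdot\xi$ as $1+Q$. By (2.6) and the choice of grid,

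$$\langle{\rm tr}\,Q^2\rangle\le KV\epsilon_1^2\to0,$$

since $\kappa<2$. When ${\rm tr}\,Q^2\le\frac14$, the relative entropy of these variables with respect to independent ones is $-\frac12\ln\det(1+Q)\le{\rm tr}\,Q^2$. By Pinsker's inequality, we may treat them as independent at a cost $o(1)$ in any probability. The number of bright sources is then Poisson, so there is at least one with probability $1-e^{-\nu}-o(1)$.

Finally, given a bright source at $a$, all the other sources are distributed as $\Pi$ and are independent of $\xi$. Their contribution to $\psi_{\hat a}$ has mean zero and variance

$$\epsilon\int_bC_{\hat ab}^2\le K\epsilon\ln V .$$

The expected number of bright sources shifted by more than one is therefore at most $K\nu\epsilon\ln V\to0$.

The false alarm probability is thus at most $Ke^{-\kappa z_0}$, and the probability of a miss is at most $e^{-\nu}+o(1)$. Taking first $z_0$ and then $J$ large makes both arbitrarily small. This completes the proof of (B).

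## 5 Summary

In the Poisson model of periodic particle production, the sensitivity of the data changes character at $\lambda=1$. At high frequency this is the point where a source emits inflaton quanta at the rate $3H$. Below it, the youngest sources already give the optimal scaling, and the estimate $N_m^{-1/2}$ is correct. Above it, the signal/noise grows geometrically with the order of the correlator, and the scan (4.1) reaches abundances $N_m^{-\lambda/(1+\lambda)}$. No other analysis improves on this by more than a constant factor.

The abundance is proportional to $e^{-\pi\tilde\mu^2/g\dot\phi}$, where $\tilde\mu$ is the minimum particle mass [2]. At given $\lambda>1$, the coefficient of $\ln N_m$ in the reach for $\pi\tilde\mu^2/g\dot\phi$ therefore rises from $\frac12$ to $\lambda/(1+\lambda)$.

The sources that trigger the scan have radii of order $N_m^{\lambda/[3(1+\lambda)^2]}$ in units of the resolution, which is at most $N_m^{1/12}$. So we expect the asymptotic regime to be approached slowly. Applying these results to a particular survey will require the constants, the transfer functions, and the corrections listed in §1.3.

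## References

[1] E. Silverstein, "The Dangerous Irrelevance of String Theory," arXiv:1706.02790.

[2] R. Flauger, M. Mirbabayi, L. Senatore and E. Silverstein, "Productive Interactions: heavy particles and non-Gaussianity," JCAP **10** (2017) 058, arXiv:1606.00513.

[3] M. Münchmeyer and K. M. Smith, "Higher N-point function data analysis techniques for heavy particle production and WMAP results," arXiv:1910.00596.

[4] G. Panagopoulos and E. Silverstein, "Multipoint correlators in multifield cosmology," arXiv:2003.05883.

[5] A. Kalaja, P. D. Meerburg, G. L. Pimentel and W. R. Coulton, "Fundamental limits on constraining primordial non-Gaussianity," arXiv:2011.09461.

[6] P. Creminelli, S. Renaux-Petel, G. Tambalo and V. Yingcharoenrat, "Large n-point Functions in Resonant Inflation," arXiv:2508.19240.

[7] J. H. Kim, S. Kumar, A. Martin and Y. Tsai, "Cosmological Particle Production and Pairwise Hotspots on the CMB," arXiv:2107.09061.

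[8] O. H. E. Philcox, S. Kumar and J. C. Hill, "Too Hot to Handle: Searching for Inflationary Particle Production in Planck Data," arXiv:2405.03738.

[9] H. T. Jense, L. H. Abu El-Haj, J. C. Hill and O. H. E. Philcox, "Probing inflationary particle production with the CMB power spectrum," arXiv:2606.26823.

[10] Yu. I. Ingster, "Some problems of hypothesis testing leading to infinitely divisible distributions," Math. Methods Statist. **6** (1997) 47; D. Donoho and J. Jin, "Higher criticism for detecting sparse heterogeneous mixtures," Ann. Statist. **32** (2004) 962.

[11] H. Battey, P. McCullagh and D. Xiang, "Non-standard boundary behaviour in two-component mixture models," arXiv:2407.20162.

[12] L. Dümbgen and V. G. Spokoiny, "Multiscale testing of qualitative hypotheses," Ann. Statist. **29** (2001) 124.

[13] J.-P. Kahane, "Sur le chaos multiplicatif," Ann. Sci. Math. Québec **9** (1985) 105; N. Berestycki, "An elementary approach to Gaussian multiplicative chaos," Electron. Commun. Probab. **22** (2017), no. 27.

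[14] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017).

[15] D. Kunisky, A. S. Wein and A. S. Bandeira, "Notes on Computational Hardness of Hypothesis Testing: Predictions using the Low-Degree Likelihood Ratio," arXiv:1907.11636.
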